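\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Left}{\mathrm{Left}}
\newcommand{\Right}{\mathrm{Right}}
\newcommand{\Solve}{\mathrm{Solve}}
\newcommand{\Tab}{\mathrm{Table}}
\newcommand{\Splits}{\mathrm{Splits}}
\newcommand{\layer}{\mathrm{layer}}
\newcommand{\tstart}{\mathrm{start}}
\newcommand{\tend}{\mathrm{end}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\allowdisplaybreaks

\begin{document}

\begin{titlepage}
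\title{An Efficient Polynomial-Time Approximation Scheme for\\ the Generalized Incremental Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
In the \emph{generalized incremental knapsack} problem, the capacity of a knapsack grows over $T$ periods, inserted items can never be removed, and the profit of an item is an arbitrary non-negative function of its insertion period. Faenza, Segev, and Zhang gave a polynomial-time $(\frac12-\eps)$-approximation and a quasi-polynomial time approximation scheme for this problem.

We give a deterministic $(1-\eps)$-approximation that runs in time $2^{(1/\eps)^{O(1)}}\cdot|\cI|^{O(1)}$, where $|\cI|$ is the input size. The problem therefore admits an efficient polynomial-time approximation scheme (EPTAS), with no assumptions on weights, profits, or the number of periods. Strong NP-hardness excludes a fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$, and it excludes a running time of $2^{(1/\eps)^{o(1)}}\cdot|\cI|^{O(1)}$ under the Exponential Time Hypothesis.

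Our algorithm pays out the profit of each item in installments, which allows a dynamic program to forget an item and later pack it again without counting any profit twice. We show that a near-optimal solution has enough spare capacity for this repacking, and that the few items too heavy to be forgotten can be handled by color coding within a recursion of constant depth.
\end{abstract}
\end{titlepage}

\thispagestyle{empty}
\tableofcontents
\newpage
\setcounter{page}{1}

\section{Introduction}\label{sec:intro}

Packing decisions are often spread over many periods. A budget is released gradually, commitments cannot be undone, and the value of a project depends on when it is carried out. Such timing considerations can change the complexity of even the best-understood problems. The knapsack problem, for example, has a fully polynomial-time approximation scheme (FPTAS), whereas its most basic version with a growing capacity is strongly NP-hard \citep{BSY13}. This paper determines how well the latter setting can be approximated when profits depend on items and periods in an arbitrary way.

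\paragraph{The generalized incremental knapsack problem.} An instance $\cI$ consists of $n$ items with positive weights $w_1,\ldots,w_n$, capacities $0\le W_1\le\cdots\le W_T$ for $T$ periods, and a profit $p_{it}\ge0$ for every item $i\in[n]$ and period $t\in[T]$. All numbers are rational, and $|\cI|$ is the length of their binary encoding. A \emph{feasible chain} is a sequence $\cS=(S_1,\ldots,S_T)$ with $S_1\subseteq\cdots\subseteq S_T\subseteq[n]$ and $w(S_t)\le W_t$ for all $t$. Writing $S_0=\emptyset$, the items of $S_t\setminus S_{t-1}$ are those inserted in period $t$. We seek a feasible chain that maximizes
\[ \Phi(\cS)=\sum_{t\in[T]}\ \sum_{i\in S_t\setminus S_{t-1}}p_{it}\ , \]
and we denote the maximum by $\opt$.

\paragraph{Directly related work.} The problem was introduced by \citet{FSZ23}, who proved two results. The first is a $(\frac12-\eps)$-approximation in time $n^{O(1/\eps^2)}\cdot|\cI|^{O(1)}$. The second is a $(1-\eps)$-approximation in time $|\cI|^{(\frac1\eps\log|\cI|)^{O(1)}}$, that is, a quasi-polynomial time approximation scheme. To our knowledge, neither has been improved since, and the existence of a polynomial-time approximation scheme (PTAS) has remained open.

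Such schemes are known for profits of product form. For the time-invariant case, $p_{it}=(T+1-t)\cdot\phi_i$, \citet{BSY13} proved strong NP-hardness and \citet{FM18} gave a PTAS. For the incremental knapsack problem, where $p_{it}=\phi_i\cdot\sum_{\tau\ge t}a_\tau$ with $a_\tau\ge0$, \citet{DPS19} gave a PTAS for constant $T$. \citet{AS22} gave one for arbitrary $T$, with a running time of $n^{\tilde O(1/\eps^3)}\cdot|\cI|^{O(1)}$. Their scheme uses the fact that items with equal $\phi_i$ may be inserted in order of increasing weight, which has no counterpart for general profits. \citet{DFZ23} study an extension of incremental knapsack to a special class of submodular profits.

\subsection{Results and techniques}

\paragraph{An efficient approximation scheme.} Our main result is a PTAS in which the degree of the polynomial does not depend on the accuracy, commonly called an EPTAS.

\begin{theorem}\label{thm:intro}
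For every $\eps\in(0,1)$, a deterministic algorithm computes a feasible chain of profit at least $(1-\eps)\cdot\opt$ in time $2^{(1/\eps)^{O(1)}}\cdot|\cI|^{O(1)}$.
\end{theorem}

This theorem improves on both results of \citet{FSZ23}. We are not aware of an earlier EPTAS even for the product-form problem of \citet{AS22}. The exponent of $1/\eps$ in our analysis is large, so the result is of theoretical interest only. However, the form of the running time cannot be improved, by a standard consequence of strong NP-hardness.

\begin{observation}\label{obs:lower}
The generalized incremental knapsack problem has no FPTAS unless $\mathrm{P}=\mathrm{NP}$. It has no approximation scheme with running time $2^{(1/\eps)^{o(1)}}\cdot|\cI|^{O(1)}$ unless the Exponential Time Hypothesis fails.
\end{observation}

\paragraph{Sequencing with general profit functions.} Theorem~\ref{thm:intro} extends to profits that are given implicitly as functions of the completion time. The short proofs of Observation~\ref{obs:lower} and of the next corollary appear in Appendix~\ref{app:intro}.

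\begin{corollary}\label{cor:sequencing}
Consider $n$ jobs with positive integer processing times on a single machine. Each job $i$ has a non-negative, non-increasing profit function $g_i$ of its completion time $C_i$, computable in polynomial time. Then the problem of ordering the jobs to maximize $\sum_i g_i(C_i)$ admits an EPTAS, with the running time of Theorem~\ref{thm:intro}.
\end{corollary}

\paragraph{Main ideas.} A dynamic program that moves along the time axis seemingly has to remember which items it has packed. We avoid this by splitting the profit of each item into installments, one for each capacity value. A subproblem collects installments only up to a given \emph{horizon}. A later subproblem may pack the same item again, paying for its weight a second time, in order to collect the remaining ones. Duplicates thus waste capacity, but they never inflate the profit.

To afford this waste, we delete a low-profit set of items from an optimal solution. At every moment, the freed capacity is then at least a constant fraction of the weight packed so far, apart from constantly many very heavy items. We divide time into epochs according to the magnitude of the freed capacity. Each epoch can repack all light items of its predecessors, so only the very heavy ones must be remembered.

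Remembering these items explicitly would put a function of $\eps$ in the exponent of $n$. Color coding removes the need to store their identities, but not the need to store the times at which they are forgotten. We therefore choose the deleted items so that the epochs can be arranged in a tree of constant height, in which remembered items are passed between siblings only at nodes with two children. Such nodes are handled by plain recursion. Nodes with many children are handled by a table that is indexed by a single point in time.

\paragraph{Ideas taken from earlier work.} From \citet{FSZ23} we take the sequencing formulation, the use of profit targets as dynamic programming states, and the packing of light items by the algorithm of \citet{ST93} followed by greedy truncation. They also delete items to make room for lighter ones. Creating slack through deletions, and reserving boxes for small items, are techniques developed for unsplittable flow by \citet{GMWZ17,GMWZ18}. We further use color coding \citep{AYZ95}, the shifting method \citep{HM85,Baker94}, and the patience-sorting partition of a sequence into monotone subsequences \citep[see][]{AD99}.

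\subsection{Related packing problems}

In \emph{unsplittable flow on a path}, tasks with demands and profits compete for the edge capacities along their subpaths. This problem has a PTAS \citep{GMW22}, but no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$ \citep{Wiese17}. In its variant with \emph{bag constraints}, the tasks are partitioned into bags and at most one task per bag may be chosen. Generalized incremental knapsack is a special case of this variant, with an edge for each period and a bag for each item. The variant is APX-hard \citep{Spieksma99}. \citet{DGK24} gave an approximation scheme for it that is parameterized by the number of edges, which corresponds to $T$ in our setting.

In the \emph{location-dependent knapsack} problem of \citet{SPS26}, the profit of an item is a function of the total weight placed before it. They obtain a PTAS for non-increasing functions that satisfy a continuity condition. Corollary~\ref{cor:sequencing} covers this problem for all efficiently computable non-negative, non-increasing functions, by giving zero profit to items that end beyond the capacity.

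\section{An Efficient Approximation Scheme}\label{sec:scheme}

This section sets up our framework and reduces the following explicit form of Theorem~\ref{thm:intro} to two lemmas.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, a feasible chain of profit at least $(1-\eps)\cdot\opt$ can be computed deterministically in time $2^{O(1/\eps^{18})}\cdot|\cI|^{O(1)}$.
\end{theorem}

\paragraph{Outline.} Section~\ref{subsec:sequencing} passes from chains to single-machine schedules. Section~\ref{subsec:horizons} introduces horizons and explains how to glue schedules that share items. Section~\ref{subsec:overview} defines a class of structured solutions, called blueprints. We show how to compete against blueprints in Section~\ref{sec:algorithm}, and we prove that near-optimal ones exist in Section~\ref{sec:structure}.

\subsection{The sequencing formulation}\label{subsec:sequencing}

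\paragraph{Parameters.} After scaling, all weights and capacities are integers. Let $K=\lceil8/\eps\rceil$ and $\delta=1/K$. We use the constants
\[ \begin{array}{lll}
L=2K(K+1)\ ,\qquad & G=2L^2+2K+1\ ,\qquad & h=2KL^2G^2\ ,\\[2pt]
H=2L^2\ , & P=2K(h+2L^2H)\ , & M=KH\ .
\end{array} \]
Note that $h=O(K^{13})$, $P=O(K^{14})$, and $H=O(K^4)$. The quantities $U=n^2K$ and $Y=2G^K\cdot(W_T+w([n]))$ will bound profits and times, respectively. A \emph{power of $G$} is one of $1,G,G^2,\ldots$

\paragraph{Schedules.} A \emph{schedule} $\sigma$ assigns integer completion times $C_\sigma(i)$ to a subset of the items, such that the intervals $(C_\sigma(i)-w_i,C_\sigma(i)]$ are disjoint subsets of $(0,\infty)$. Idle time is allowed. We say that $\sigma$ \emph{lies in} $(x,y]$ when all of these intervals do.

Let $p_{\max}=\max\{p_{it}:w_i\le W_t\}$, which is at most $\opt$. We assume that this maximum exists and is positive, since otherwise $\opt=0$. Put $\mu=\delta p_{\max}/n$, and for integers $x\ge1$ define
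\[ f_i(x)=\left\lfloor\frac1\mu\cdot\max\Big(\{0\}\cup\big\{p_{it}:W_t\ge\max\{x,w_i\}\big\}\Big)\right\rfloor . \]
Each $f_i$ is non-increasing and takes values in $\{0,\ldots,nK\}$. The profit of a schedule is $\Psi(\sigma)=\sum_{i\in\sigma}f_i(C_\sigma(i))$, and $\Psi^*\le U$ denotes the largest profit of any schedule. The next lemma is the reformulation of \citet{FSZ23} combined with standard rounding; a proof is included in Appendix~\ref{app:scheme}.

\begin{lemma}\label{lem:reformulation}
Any schedule $\sigma$ can be converted in polynomial time into a feasible chain of profit at least $\mu\cdot\Psi(\sigma)$. Moreover, $\mu\cdot\Psi^*\ge(1-\delta)\cdot\opt$.
\end{lemma}

\subsection{Installments and horizons}\label{subsec:horizons}

\paragraph{Installments.} Let $\cW$ be the set of distinct positive capacities, which we call \emph{checkpoints}. The \emph{installment} of item $i$ at $\tau\in\cW$ is $\varphi_{i\tau}=f_i(\tau)-f_i(\tau+1)\ge0$. We have $f_i(x)=f_i(x+1)$ for $x\notin\cW$, and $f_i(x)=0$ for $x>W_T$. Hence $f_i(x)$ is the sum of the installments at all checkpoints $\tau\ge x$. The part of this sum up to a \emph{horizon} $z$ is denoted by
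\[ f_i(x,z)=\sum_{\tau\in\cW:\ x\le\tau\le z}\varphi_{i\tau}\ . \]
This quantity is non-increasing in $x$ and non-decreasing in $z$, and $f_i(x,0)=0$.

\paragraph{Colors.} A \emph{coloring} is a map $\chi:[n]\to[P]$. We fix a family $\cF$ of $O(n^2)$ colorings such that any two distinct items receive the same color with probability at most $1/P$ under a uniformly random $\chi\in\cF$. By \citet{CW79}, the maps $i\mapsto1+(((ai+b)\bmod p)\bmod P)$ form such a family, where $p\in(n,2n]$ is a fixed prime, $1\le a<p$, and $0\le b<p$.

Given a coloring, a \emph{horizon vector} $\zeta\in\{0,\ldots,Y\}^P$ specifies a horizon for each color, and we put
\[ \Psi(\sigma,\zeta)=\sum_{i\in\sigma}f_i\big(C_\sigma(i),\zeta_{\chi(i)}\big)\ . \]
Vectors are compared coordinatewise, and $\one_\Gamma$ is the indicator vector of $\Gamma\subseteq[P]$. Note that $\Psi(\sigma,Y\cdot\one_{[P]})=\Psi(\sigma)$.

\paragraph{Gluing.} Suppose that we cut the time axis at $y$ and reserve a set of colors $\Delta\subseteq[P]$ for the left side. The two sides then receive the horizon vectors
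\[ \Left(\zeta,\Delta,y)_\gamma=\begin{cases}\zeta_\gamma,&\gamma\in\Delta\\ \min\{\zeta_\gamma,y\},&\gamma\notin\Delta\end{cases}
\qquad\qquad
\Right(\zeta,\Delta)_\gamma=\begin{cases}0,&\gamma\in\Delta\\ \zeta_\gamma,&\gamma\notin\Delta\ .\end{cases} \]
Both are non-decreasing in $\zeta$, and the first is also non-decreasing in $y$. For schedules $\sigma'$ in $(x,y]$ and $\sigma''$ in $(y,z]$, let $\sigma'\oplus\sigma''$ be their union, where an item that appears in both keeps only its position in $\sigma'$. This is a schedule in $(x,z]$.

\begin{lemma}\label{lem:glue}
$\Psi(\sigma'\oplus\sigma'',\zeta)\ge\Psi(\sigma',\Left(\zeta,\Delta,y))+\Psi(\sigma'',\Right(\zeta,\Delta))$.
\end{lemma}
\begin{proof}
We compare the contributions of each item $i$ to the two sides; let $\gamma=\chi(i)$. If $i$ appears in only one schedule, it suffices to note that both new horizon vectors are at most $\zeta$. Suppose that it appears in both. If $\gamma\in\Delta$, its copy in $\sigma''$ contributes nothing. If $\gamma\notin\Delta$, its two copies collect the installments in $[C_{\sigma'}(i),\min\{\zeta_\gamma,y\}]$ and in $[C_{\sigma''}(i),\zeta_\gamma]$. Since $C_{\sigma'}(i)\le y<C_{\sigma''}(i)$, these are disjoint subsets of $[C_{\sigma'}(i),\zeta_\gamma]$.
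\end{proof}

\subsection{Blueprints and high-level overview}\label{subsec:overview}

The following definitions refer to a fixed coloring $\chi$.

\paragraph{Frames.} A \emph{frame} is a sequence of at most $h$ \emph{jobs}, processed without idle time from some integer start time $x\ge0$. Each job is either an item, called \emph{explicit}, or a \emph{box} $\beta$ of length $Ku_\beta$, whose \emph{unit} $u_\beta$ is a power of $G$. We require that the explicit items have distinct colors, and that all units belong to a set of $K$ consecutive powers of $G$.

Item $i$ is \emph{allowed} in box $\beta$ if $w_i\le u_\beta$ and no explicit item has color $\chi(i)$. Let $C(\cdot)$ denote completion times in the frame. Its \emph{value} with respect to $\zeta$ is the sum of $f_i(C(i),\zeta_{\chi(i)})$ over the explicit items, plus the optimum of the following linear program, which has a variable for each allowed pair $(i,\beta)$:
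\begin{equation}\label{eq:LP}\tag{LP}
\begin{array}{lll}
\max & \sum_{i,\beta}f_i(C(\beta),\zeta_{\chi(i)})\cdot\xi_{i\beta}\qquad\\[3pt]
\text{s.t.} & \sum_\beta\xi_{i\beta}\le1 & \text{for every item } i\\[3pt]
& \sum_iw_i\xi_{i\beta}\le Ku_\beta & \text{for every box }\beta\\[3pt]
& \xi\ge0
\end{array}
\end{equation}
The value of a frame is non-decreasing in $\zeta$.

\paragraph{Blueprints.} A \emph{blueprint} has the following ingredients.
\begin{enumerate}
\item \emph{Epochs}: Integer times $0=x_0<x_1<\cdots<x_{E+1}\le Y$. Epoch $e$ is the interval $(x_e,x_{e+1}]$. For a range of epochs $I=[a,b]$, we write $\tstart(I)=x_a$ and $\tend(I)=x_{b+1}$.

\item \emph{Tree}: A rooted tree whose nodes are ranges of epochs. The root is $[0,E]$, and the leaves are the single epochs. Each internal node is partitioned by its two or more children, which are ordered from left to right.

\item \emph{Reserved colors}: A set $\Delta_I\subseteq[P]$ for each internal node $I$, which must be empty if $I$ has more than two children. These sets determine a horizon vector $\zeta^I$ for every node. The root has $Y\cdot\one_{[P]}$, the last child of $I$ has $\Right(\zeta^I,\Delta_I)$, and any other child $I'$ of $I$ has $\Left(\zeta^I,\Delta_I,\tend(I'))$. The vector of leaf $e$ is written $\zeta^e$.

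\item \emph{Frames}: For each epoch $e$, an integer $v_e\ge0$ and a frame that starts at $x_e$, ends by $x_{e+1}$, and has value at least $v_e$ with respect to $\zeta^e$.
\end{enumerate}
We put $v(I)=\sum_{e\in I}v_e$. The \emph{value} of the blueprint is $v([0,E])$. Its \emph{height} is that of its tree, where leaves have height $0$. The number of epochs is not restricted.

\paragraph{Overview.} The next two lemmas are proved in Sections~\ref{sec:algorithm} and~\ref{sec:structure}, respectively.

\begin{lemma}\label{lem:algorithm}
Given a coloring, one can compute in time $2^{O(K^{18})}\cdot|\cI|^{O(1)}$ a schedule $\sigma$ with the following property. If this coloring has a blueprint of height at most $H$ and value $v$, then $\Psi(\sigma)\ge(1-4\delta)\cdot\min\{v,U\}$.
\end{lemma}

\begin{lemma}\label{lem:structure}
Some coloring in $\cF$ has a blueprint of height at most $H$ and value at least $(1-3\delta)\cdot\Psi^*$.
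\end{lemma}

To derive Theorem~\ref{thm:main}, we apply Lemma~\ref{lem:algorithm} to every coloring in $\cF$ and convert the best resulting schedule into a chain. Since $\Psi^*\le U$, Lemmas~\ref{lem:reformulation} and~\ref{lem:structure} show that its profit is at least
\[ (1-4\delta)(1-3\delta)\cdot\mu\Psi^*\ \ge\ (1-8\delta)\cdot\opt\ \ge\ (1-\eps)\cdot\opt\ . \]

\section{Competing Against Blueprints}\label{sec:algorithm}

In this section we fix a coloring $\chi$ and prove Lemma~\ref{lem:algorithm}. The algorithm works from right to left. Given an end time and a profit target, it tries to start as late as possible.

Formally, a \emph{request} is a triple $(y,\zeta,q)$, where $y\in\{0,\ldots,Y\}$, $q\in\{0,\ldots,U\}$, and $\zeta$ is a horizon vector each of whose entries is either $0$ or at least $y$. An \emph{$\alpha$-answer} to this request is either a failure, or a pair $(x,\sigma)$ in which $x\in\{0,\ldots,y\}$ and $\sigma$ is a schedule in $(x,y]$ with $\Psi(\sigma,\zeta)\ge\alpha q$. The \emph{start} of the answer is $x$, or $-\infty$ for a failure. Every procedure below returns $(y,\emptyset)$ when $q=0$, so we describe it only for $q\ge1$.

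\paragraph{Outline.} Section~\ref{subsec:frame} competes against a single frame. Section~\ref{subsec:recursion} builds a recursion on top of this procedure, and Section~\ref{subsec:analysis} analyzes it.

\subsection{Algorithm for a single frame}\label{subsec:frame}

\paragraph{Filling the boxes.} We use the rounding theorem of \citet[Sec.~2]{ST93} in its maximization form \citep[see][]{CK05}. Given a feasible solution to a program of the form~\eqref{eq:LP}, it finds in polynomial time an integral assignment of at least the same objective value. This assignment uses only allowed pairs, places each item in at most one box, and exceeds the capacity of each box by at most the largest weight of an item allowed in it.

\begin{lemma}\label{lem:fill}
A frame that starts at $x$, ends by $y$, and has value $v$ with respect to $\zeta$ can be converted in polynomial time into a schedule $\sigma$ in $(x,y]$ with $\Psi(\sigma,\zeta)\ge(1-2\delta)\cdot v$.
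\end{lemma}
\begin{proof}
Round an optimal solution of~\eqref{eq:LP}, so that each box $\beta$ receives weight at most $(K+1)u_\beta$. If a box is overfull, sort its items by non-increasing ratio of objective coefficient to weight, and keep the longest prefix that fits. This prefix weighs more than $(K-1)u_\beta$, so it retains at least a $\frac{K-1}{K+1}\ge1-2\delta$ fraction of the contribution of the box. Now leave the explicit items in place, and process the items kept in each box within its time interval. No item is used twice, because explicit items are not allowed in boxes. Each boxed item completes no later than its box, and so earns at least its coefficient in~\eqref{eq:LP}.
\end{proof}

\paragraph{Finding a frame.} There are too many frames to enumerate. It is enough, however, to enumerate the colors and rounded profits of their explicit items.

\begin{lemma}\label{lem:base}
There is a procedure $\Solve_0$ that returns a $(1-3\delta)$-answer to any request $(y,\zeta,q)$ in time $2^{O(h\log K)}\cdot|\cI|^{O(1)}$. If some frame starts at $x^*$, ends by $y$, and has value at least $q$ with respect to $\zeta$, then the start of this answer is at least $x^*$.
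\end{lemma}
\begin{proof}
A \emph{pattern} is a sequence of at most $h$ symbols. Each symbol is either a power of $G$ not exceeding $Y$, or a pair $(\gamma,j)\in[P]\times\{0,\ldots,hK\}$. The colors $\gamma$ must be distinct, and the powers must belong to a set of $K$ consecutive ones. There are $2^{O(h\log K)}\cdot\log Y$ patterns.

Given a start time $x$ and a pattern, we build a frame from left to right. Let $C$ be the current time. For a symbol $u$, append a box of unit $u$. For a symbol $(\gamma,j)$, append a lightest item $i$ of color $\gamma$ among those with
\begin{equation}\label{eq:target}
f_i(C+w_i,\zeta_\gamma)\ge\frac{jq}{hK}\ ,
\end{equation}
and discard the pattern if there is no such item. We call $x$ \emph{successful} if some pattern yields a frame that ends by $y$ and has value at least $(1-\delta)q$.

Suppose that a frame $F^*$ as in the statement exists. We claim that every $x\in\{0,\ldots,x^*\}$ is successful. Consider the pattern that records the unit of each box of $F^*$ and, for each explicit item, its color and the largest $j\le hK$ for which its contribution is at least $\frac{jq}{hK}$. By induction along this pattern, each job that we build completes no later than the corresponding job of $F^*$. Indeed, if the preceding job does, then the next explicit item of $F^*$ satisfies~\eqref{eq:target}, so the item we choose is no heavier; and boxes have equal lengths in both frames. It follows that our frame ends by $y$. Its linear program has the same variables and constraints as that of $F^*$, with coefficients that are no smaller. If some symbol has $j=hK$, our value is at least $q$. Otherwise, each explicit item loses at most $\frac{q}{hK}$ relative to $F^*$, for a total loss of at most $\delta q$. This proves the claim.

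The procedure fails if $0$ is unsuccessful. Otherwise, it runs a binary search that maintains a successful lower end and an unsuccessful upper end, starting from $0$ and $y+1$. The search finds a successful $x$ such that $x+1$ is unsuccessful, and the claim gives $x\ge x^*$. We return $x$ along with the schedule of Lemma~\ref{lem:fill}, which has $\Psi(\sigma,\zeta)\ge(1-2\delta)(1-\delta)q\ge(1-3\delta)q$.
\end{proof}

\subsection{The recursion and its tables}\label{subsec:recursion}

We now define procedures $\Solve_1,\ldots,\Solve_H$ and $\Tab_0,\ldots,\Tab_{H-1}$. A call $\Solve_k(y,\zeta,q)$ answers the request $(y,\zeta,q)$, and its result is not stored. A call $\Tab_k(y,\Gamma,q)$, where $\Gamma\subseteq[P]$, answers the request $(y,y\cdot\one_\Gamma,q)$ from a precomputed table. When a procedure considers several candidates, it ignores those involving a failed call, returns one with the latest start, and fails if none is left.

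\paragraph{Splitting a profit target.} For $q\ge1$, let
\[ \Splits(q)=\left\{\left(\left\lceil\frac{jq}{M}\right\rceil,\left\lceil\frac{(M-1-j)q}{M}\right\rceil\right):j=0,\ldots,M-1\right\}. \]

\begin{observation}\label{obs:splits}
Every $(q',q'')\in\Splits(q)$ has $q',q''\le q$ and $q'+q''\ge(1-\frac1M)q$. If $v',v''$ are non-negative integers with $v'+v''\ge q$, then some $(q',q'')\in\Splits(q)$ has $q'\le v'$ and $q''\le v''$.
\end{observation}
\begin{proof}
The first assertion is immediate. For the second, take $j=\min\{M-1,\lfloor Mv'/q\rfloor\}$, so that $v'\ge jq/M$. If $j=M-1$, then $q''=0$. Otherwise, $v''\ge q-v'>(M-1-j)q/M$. Both bounds survive rounding up, as $v'$ and $v''$ are integers.
\end{proof}

\paragraph{Recursive equations.} For $k\ge1$, the call $\Solve_k(y,\zeta,q)$ considers three kinds of candidates.
\begin{enumerate}
\item \emph{No cut}: The answer $\Solve_{k-1}(y,\zeta,q)$.

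\item \emph{Two parts}: For every $\Delta\subseteq[P]$ and $(q',q'')\in\Splits(q)$, the pair $(x,\sigma'\oplus\sigma'')$, where
\[ (y',\sigma'')=\Solve_{k-1}(y,\Right(\zeta,\Delta),q'')\ ,\qquad(x,\sigma')=\Solve_{k-1}(y',\Left(\zeta,\Delta,y'),q')\ . \]

\item \emph{Many parts}: For every $(q',q'')\in\Splits(q)$, the pair $(x,\sigma'\oplus\sigma'')$, where $\Gamma=\{\gamma:\zeta_\gamma>0\}$ and
\[ (y',\sigma'')=\Solve_{k-1}(y,\zeta,q'')\ ,\qquad(x,\sigma')=\Tab_{k-1}(y',\Gamma,q')\ . \]
\end{enumerate}
Since $y'\le y$, all of these calls are made on valid requests.

\paragraph{States of the tables.} The elements of $Z=\{\tau-1:\tau\in\cW\}\cup\{Y\}$ are called \emph{anchors}. For $y\le Y$, let $\hat y$ be the smallest anchor that is at least $y$. There is no checkpoint $\tau$ in $(y,\hat y]$, since $\tau-1$ would then be a smaller such anchor. We store $\Tab_k(y,\Gamma,q)$ only for $y\in Z$, and define the procedure by induction on $q$.
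\begin{itemize}
\item If $y\in Z$, there is one candidate $(x,\sigma'\oplus\sigma'')$ for each $q''\in[q]$, where
\[ (y',\sigma'')=\Solve_k(y,y\cdot\one_\Gamma,q'')\ ,\qquad(x,\sigma')=\Tab_k(y',\Gamma,q-q'')\ . \]

\item If $y\notin Z$, we look up $\Tab_k(\hat y,\Gamma,q)$ and fail if it is a failure. Otherwise, we keep its start and remove from its schedule all items that complete after $y$.
\end{itemize}

\paragraph{The final algorithm.} We fill the tables in increasing order of $k$, and within each table in increasing order of $q$. We then call $\Solve_H(Y,Y\cdot\one_{[P]},q)$ for $q=0,\ldots,U$, and output the most profitable schedule obtained.

\subsection{Analysis}\label{subsec:analysis}

Let $\alpha_k=(1-3\delta)(1-\frac1M)^k$. Since $M=KH$, we have $\alpha_H\ge(1-3\delta)(1-\delta)\ge1-4\delta>0$.

\begin{lemma}\label{lem:sound}
$\Solve_k$ and $\Tab_k$ return $\alpha_k$-answers.
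\end{lemma}
\begin{proof}
We use induction on $k$, starting from Lemma~\ref{lem:base}. Suppose that the claim holds for $\Solve_k$. We prove it for $\Tab_k$ by induction on $q$, the case $q=0$ being trivial. For $y\in Z$, apply Lemma~\ref{lem:glue} with $\Delta=\emptyset$, noting that $\Left(y\cdot\one_\Gamma,\emptyset,y')=y'\cdot\one_\Gamma$. It shows that every candidate collects at least $\alpha_k(q-q'')+\alpha_kq''$. For $y\notin Z$, the absence of checkpoints in $(y,\hat y]$ gives $f_i(C,\hat y)=f_i(C,y)$ for all $C$, and this quantity is zero when $C>y$. The truncated schedule therefore still collects at least $\alpha_kq>0$. In particular, it is non-empty, so its start is smaller than $y$.

Next, consider $\Solve_{k+1}$. A candidate of the first kind is an $\alpha_k$-answer. By Lemma~\ref{lem:glue} and Observation~\ref{obs:splits}, any other candidate collects at least $\alpha_k(q'+q'')\ge\alpha_{k+1}q$. For the third kind, we use here that $\Left(\zeta,\emptyset,y')=y'\cdot\one_\Gamma$, which holds because the positive entries of $\zeta$ are at least $y\ge y'$.
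\end{proof}

\begin{lemma}\label{lem:complete}
Let $I$ be a node of height at most $k\le H$ in a blueprint. For every request $(y,\zeta,q)$ with $y\ge\tend(I)$, $\zeta\ge\zeta^I$, and $q\le v(I)$, the start of $\Solve_k(y,\zeta,q)$ is at least $\tstart(I)$.
\end{lemma}
\begin{proof}
The claim is trivial for $q=0$, so let $q\ge1$. If $I$ is a leaf, its frame satisfies the hypothesis of Lemma~\ref{lem:base}. Hence $\Solve_0$ has the required start, and so does $\Solve_k$, through candidates of the first kind. For internal nodes, we use induction on $k$.

\emph{Case 1: $I$ has two children, $I_1$ and $I_2$.} By Observation~\ref{obs:splits}, there is a pair $(q',q'')\in\Splits(q)$ with $q'\le v(I_1)$ and $q''\le v(I_2)$. Consider the candidate of the second kind for this pair and for $\Delta=\Delta_I$. As $\Right(\zeta,\Delta_I)\ge\zeta^{I_2}$, the induction hypothesis gives $y'\ge\tstart(I_2)=\tend(I_1)$. Consequently $\Left(\zeta,\Delta_I,y')\ge\zeta^{I_1}$, and the induction hypothesis gives $x\ge\tstart(I_1)=\tstart(I)$.

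\emph{Case 2: $I$ has children $I_1,\ldots,I_m$, with $m\ge3$.} Here $\Delta_I=\emptyset$. Let $\Gamma=\{\gamma:\zeta_\gamma>0\}$, and write $z_0=\tstart(I)$ and $z_j=\tend(I_j)$. We first show, by induction on $j\in\{0,\ldots,m-1\}$, that
\begin{equation}\label{eq:table}
\Tab_{k-1}(z,\Gamma,\bar q)\text{ has start at least }z_0\text{ whenever }z\ge z_j\text{ and }\bar q\le v(I_1)+\cdots+v(I_j)\ .
\end{equation}
This is clear for $\bar q=0$, which covers $j=0$. For $\bar q\ge1$, replacing $z$ by $\hat z$ does not change the start, so we may assume that $z\in Z$. Let $\tilde q=\min\{\bar q,v(I_j)\}$. If $\tilde q=0$, then~\eqref{eq:table} for $j-1$ applies directly. Otherwise, note that $z\cdot\one_\Gamma\ge\Left(\zeta^I,\emptyset,z_j)=\zeta^{I_j}$. By the induction hypothesis on $k$, the start of $\Solve_{k-1}(z,z\cdot\one_\Gamma,\tilde q)$ is at least $z_{j-1}$. Applying~\eqref{eq:table} for $j-1$ with the target $\bar q-\tilde q$, we see that the candidate for $\tilde q$ has start at least $z_0$.

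Now choose $(q',q'')\in\Splits(q)$ with $q'\le v(I_1)+\cdots+v(I_{m-1})$ and $q''\le v(I_m)$, and consider the corresponding candidate of the third kind. Since $\zeta^{I_m}=\zeta^I$, the induction hypothesis gives $y'\ge z_{m-1}$. Then~\eqref{eq:table} gives $x\ge z_0$.
\end{proof}

\paragraph{Performance guarantee.} Take a blueprint of height at most $H$ and value $v$, and let $q=\min\{v,U\}$. By Lemma~\ref{lem:complete}, applied to the root, $\Solve_H(Y,Y\cdot\one_{[P]},q)$ does not fail. By Lemma~\ref{lem:sound}, its schedule has profit at least $(1-4\delta)q$.

\paragraph{Running time.} A call to $\Solve_k$ makes at most $2^{P+2}M$ calls to $\Solve_{k-1}$ and at most $M$ table lookups. Once the tables of smaller index are available, it therefore takes time $(2^{P+2}M)^k\cdot2^{O(h\log K)}\cdot|\cI|^{O(1)}$. At most $H\cdot(T+1)\cdot2^P\cdot U$ table entries need to be stored, and each requires at most $U$ such calls and $U$ lookups. All times have $O(\log Y)$ bits, which is polynomial in $K$ and $|\cI|$. The total running time is thus $2^{O(PH)}\cdot|\cI|^{O(1)}=2^{O(K^{18})}\cdot|\cI|^{O(1)}$. This completes the proof of Lemma~\ref{lem:algorithm}.

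\section{Existence of Near-Optimal Blueprints}\label{sec:structure}

In this section we prove Lemma~\ref{lem:structure}. Since the functions $f_i$ are non-negative and non-increasing, some optimal schedule processes all items without idle time. We number the items in the order of this schedule, so that item $i$ completes at $C_i=w_1+\cdots+w_i$ and $\Psi^*=\sum_if_i(C_i)$. Renumbering does not affect the collision property of $\cF$.

\paragraph{Outline.} Section~\ref{subsec:slack} deletes a low-profit set of items to create idle time. Section~\ref{subsec:tree} uses this idle time to define the epochs and their tree, and Section~\ref{subsec:frames} builds a frame for each epoch. These two steps depend on a shift parameter and on a coloring, which are chosen in Section~\ref{subsec:value}.

\subsection{Creating slack}\label{subsec:slack}

\paragraph{Weight classes.} For a \emph{shift} $r\in\{0,\ldots,K-1\}$, define the thresholds
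\[ \lambda_0=0\qquad\text{and}\qquad\lambda_e=G^{\,r+K(e-1)}\quad\text{for }e\ge1\ . \]
The \emph{class} $c_r(i)$ of item $i$ is the index $c$ for which $\lambda_c\le w_i<\lambda_{c+1}$.

\paragraph{Layers.} A \emph{key} is a function $\kappa:[n]\to\mathbb{Z}$. Given a key, let $\layer(j)$ be the largest length of a sequence of items $i_1<\cdots<i_\ell=j$ with $\kappa(i_1)\ge\cdots\ge\kappa(i_\ell)$. Layers have two properties.
\begin{itemize}
\item[(L1)] If $i<j$ and $\layer(i)\ge\layer(j)$, then $\kappa(i)<\kappa(j)$. In particular, keys strictly increase along each layer.
\item[(L2)] For every $\ell\in[\layer(j)]$, layer $\ell$ contains an item $i\le j$ with $\kappa(i)\ge\kappa(j)$.
\end{itemize}
For (L1), if $\kappa(i)\ge\kappa(j)$, we could append $j$ to a longest sequence ending at $i$. For (L2), the $\ell$-th term of a longest sequence ending at $j$ belongs to layer $\ell$.

We say that $D\subseteq[n]$ \emph{punctures} $\kappa$ if two conditions hold. First, for some $\rho\in[L]$, the set $D$ contains every layer whose index is congruent to $\rho$ modulo $L$. Second, $D$ contains at least one of any $L$ consecutive items of any single layer.

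\begin{lemma}\label{lem:delete}
There is a set $D$ that punctures each of the keys $w,c_0,\ldots,c_{K-1}$ and satisfies $\sum_{i\in D}f_i(C_i)\le\delta\Psi^*$.
\end{lemma}
\begin{proof}
For each of the $K+1$ keys, draw $\rho$ and $\rho'$ uniformly from $[L]$. Add to $D$ every item whose layer is congruent to $\rho$ modulo $L$, and every item whose position within its layer is congruent to $\rho'$ modulo $L$. The resulting set punctures all keys. It contains any given item with probability at most $2(K+1)/L=\delta$, so some outcome meets the profit bound.
\end{proof}

\paragraph{The slack function.} Fix such a set $D$. Its items are \emph{deleted}, while the others \emph{survive} and keep their completion times $C_i$. For $x\ge0$, the \emph{slack} $s(x)$ is the total length of the part of $(0,x]$ in which no surviving item is processed. The function $s$ is continuous and unbounded, and it has slope $0$ or $1$ between consecutive integers. It does not depend on the shift.

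\begin{lemma}\label{lem:slack}
For all $x\ge0$ and $u>0$, we have $\sum_{i:\,C_i\le x}\min\{w_i,u\}\le L^2\cdot(s(x)+u)$.
\end{lemma}
\begin{proof}
Consider the layers of the key $w$. For $\theta>0$, let $Q_\theta=\{i:C_i\le x,\ w_i\ge\theta\}$ and $k_\theta=|Q_\theta\cap D|$. By (L2), the layers that meet $Q_\theta$ are exactly $1,\ldots,m$, for some $m\ge0$. At least $\lfloor m/L\rfloor$ of them are entirely deleted, so $m\le Lk_\theta+L-1$. By (L1), $Q_\theta$ meets each layer in a run of consecutive items of that layer, and a run with $k$ deleted items has length at most $Lk+L-1$. Summing over the layers,
\[ |Q_\theta|\ \le\ Lk_\theta+(L-1)m\ \le\ L^2(k_\theta+1)\ . \]
We integrate this inequality over $\theta\in(0,u]$. The integral of $|Q_\theta|$ is the sum in the statement. The integral of $k_\theta$ is at most the total weight of the deleted items with $C_i\le x$, which is at most $s(x)$.
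\end{proof}

\subsection{The epochs and their tree}\label{subsec:tree}

\paragraph{Epochs.} Fix a shift $r$ and write $c=c_r$. From now on, layers refer to the key $c$. Define
\[ x_e=\min\{x\ge0:s(x)\ge\lambda_e\}\qquad\text{and}\qquad x_e^+=\min\{x\ge0:s(x)\ge G\lambda_e\}\ . \]
These times are integers. They satisfy $s(x_e)=\lambda_e$, $s(x_e^+)=G\lambda_e$, $x_0=x_0^+=0$, and $x_e\le x_e^+<x_{e+1}$. Let $E$ be the smallest index with $\lambda_{E+1}>W_T+w([n])$. Then $\lambda_{E+1}\le G^K(W_T+w([n]))$, and hence $\lambda_{E+1}\le x_{E+1}\le w([n])+\lambda_{E+1}\le Y$. In particular, epochs $0,\ldots,E$ contain all checkpoints and all items, and every class is at most $E$.

For a surviving item $i$, let $e(i)$ be the index $e$ with $\lambda_e\le s(C_i)<\lambda_{e+1}$. The slack is constant while $i$ is processed, so $i$ is processed entirely within epoch $e(i)$. A deleted item $j<i$ contributes $w_j\ge\lambda_{c(j)}$ to $s(C_i)$, and therefore
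\begin{equation}\label{eq:jump}
e(i)\ge c(j)\qquad\text{whenever }j\in D,\ i\notin D,\text{ and }j<i\ .
\end{equation}

\paragraph{Giants.} A surviving item $i$ is a \emph{giant} if $c(i)>e(i)$. Every giant has layer at most $L-1$. Indeed, one of the first $L$ layers is entirely deleted. If $i$ survives and $\layer(i)\ge L$, then (L2) provides a deleted item $j<i$ with $c(j)\ge c(i)$, and~\eqref{eq:jump} gives $e(i)\ge c(i)$.

The giants \emph{of} a range of epochs $[a,b]$ are those with $e(i)\in[a,b]$. The range is \emph{closed} if all of its giants have class at most $b$.

\begin{lemma}\label{lem:closed}
Suppose that all giants of $[a,b]$ have layer at least $\ell$, and that at least $L$ of them have layer exactly $\ell$. Then $[a,b']$ is closed for some $b'$ with $a\le b'<b$.
\end{lemma}
\begin{proof}
Let $i<i'$ be the first and last giants of $[a,b]$ in layer $\ell$. They span at least $L$ consecutive items of this layer, so the layer contains a deleted item $j$ with $i<j<i'$. By (L1) and~\eqref{eq:jump},
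\[ a\le e(i)<c(i)<c(j)\le e(i')\le b\ . \]
Thus $b'=c(j)-1$ satisfies $a\le b'<b$. Let $g$ be any giant of $[a,b']$. Since $e(g)<c(j)$, inequality~\eqref{eq:jump} forces $g<j$. Since $\layer(g)\ge\ell=\layer(j)$, property (L1) gives $c(g)<c(j)$, that is, $c(g)\le b'$.
\end{proof}

Call a tree on a range of epochs \emph{admissible} if, at every node with more than two children, all children except possibly the last are closed.

\begin{lemma}\label{lem:tree}
The range $[0,E]$ has an admissible tree of height at most $H$.
\end{lemma}
\begin{proof}
We show by downward induction on $\ell\in[L]$ that a range $I$ whose giants all have layer at least $\ell$ has an admissible tree of height at most $2L(L-\ell)+1$. The lemma follows by taking $\ell=1$. If $\ell=L$, then $I$ has no giants, so each of its epochs is closed and height $1$ suffices.

Let $\ell<L$. Partition $I$ into \emph{pieces} by repeatedly cutting off the shortest closed proper prefix of what remains, as long as there is one. All pieces except possibly the last are closed, and no piece has a closed proper prefix. If there is more than one piece, make them the children of $I$. By Lemma~\ref{lem:closed}, each piece has at most $L-1$ giants of layer $\ell$. Isolating the epochs of these giants divides the piece into at most $2L-1$ ranges, each of which is a single epoch or has only giants of layer at least $\ell+1$. We separate these ranges using at most $2L-2$ levels of nodes with two children, and apply the induction hypothesis to those that are not single epochs. The height is at most $1+(2L-2)+2L(L-\ell-1)+1\le2L(L-\ell)+1$.
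\end{proof}

\paragraph{Reserved colors.} Fix such a tree, and note that it does not depend on the coloring. For an internal node $I$, let $J_I$ be the set of items $i$ such that, for some child $[a',b']$ of $I$ other than the last, $i$ is a giant of $[a',b']$ and $c(i)>b'$. If $I$ has more than two children, then $J_I=\emptyset$ by admissibility. If it has two, the first being $[a',b']$, then every $i\in J_I$ has $C_i\le x_{b'+1}$ and $w_i\ge\lambda_{b'+1}$. Lemma~\ref{lem:slack} with $x=x_{b'+1}$ and $u=\lambda_{b'+1}$ then gives
\begin{equation}\label{eq:J}
|J_I|\le2L^2\ .
\end{equation}
Given a coloring $\chi$, we set $\Delta_I=\chi(J_I)$. This determines the horizon vectors of all nodes.

\subsection{The frame of an epoch}\label{subsec:frames}

\paragraph{Due dates and units.} Fix an epoch $e$, and let $N_e$ be the set of surviving items with $e(i)\le e$. Each $i\in N_e$ receives the \emph{due date} $d_i^e=\max\{C_i,x_e^+\}\le x_{e+1}$. It also receives a \emph{unit} $u_i^e$, defined as the smallest power of $G$ with $G^2u_i^e>s(d_i^e)$. Let
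\[ X_e=\{i\in N_e:e(i)=e,\ w_i\ge u_i^e\}\qquad\text{and}\qquad B_e=\{i\in N_e:w_i<u_i^e\}\ . \]
The items of $X_e$ are meant to be explicit, and those of $B_e$ are meant to be boxed. The set $B_e$ includes items of earlier epochs, which are thereby packed again.

\begin{observation}\label{obs:units}
The following statements hold.
\begin{enumerate}
\item The units $u_i^e$ lie in $[\lambda_e,\lambda_{e+1}]$ and belong to a set of $K$ consecutive powers of $G$. If $e(i)<e$, then $u_i^e=\lambda_e$.
\item Every $i\in B_e$ has $u_i^e\le s(d_i^e)/G$.
\item Every giant $i$ belongs to $X_{e(i)}$. Every $i\in N_e\setminus B_e$ belongs to $X_{e(i)}$ and has $c(i)\ge e$.
\end{enumerate}
\end{observation}
\begin{proof}
For $e\ge1$, we have $G\lambda_e\le s(d_i^e)\le\lambda_{e+1}$, so $\lambda_e\le u_i^e\le\lambda_{e+1}/G=G^{K-1}\lambda_e$. For $e=0$, we have $1\le u_i^e\le\lambda_1\le G^{K-1}$. If $e(i)<e$, then $s(d_i^e)=G\lambda_e$, and so $u_i^e=\lambda_e$. This proves the first statement. If $i\in B_e$, then $u_i^e>w_i\ge1$, and the second statement follows from the minimality of $u_i^e$. For the third, a giant has $w_i\ge\lambda_{e(i)+1}\ge u_i^{e(i)}$. An item of $N_e\setminus B_e$ has $w_i\ge u_i^e\ge\lambda_e$, so $c(i)\ge e$. It belongs to $X_e$ if $e(i)=e$, and it is a giant otherwise.
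\end{proof}

\paragraph{Removing color conflicts.} Let $X_e'$ consist of the items of $X_e$ that share their color with no other item of $X_e$, and let $B_e'=\{i\in B_e:\chi(i)\notin\chi(X_e)\}$. We define the integer
\begin{equation}\label{eq:ve}
v_e=\sum_{i\in X_e'}f_i\big(C_i,\zeta^e_{\chi(i)}\big)+\sum_{i\in B_e'}f_i\big(d_i^e,\zeta^e_{\chi(i)}\big)\ .
\end{equation}

\begin{lemma}\label{lem:frame}
We have $|X_e|\le h$. Moreover, some frame starts at $x_e$, ends by $x_{e+1}$, and has value at least $v_e$ with respect to $\zeta^e$.
\end{lemma}
\begin{proof}
We omit the superscript $e$ from due dates and units.

\emph{Construction.} The explicit items are those of $X_e'$, and each such item $i$ is given the deadline $C_i$. For each unit $u$, list the items of $B_e'$ with $u_i=u$ by non-decreasing due date, and lay them along a line as consecutive segments of length $w_i$. Cut this line into parts of length $Ku$, the last of which may be shorter. Each part gives rise to a box $\beta$ of unit $u$. Let $\xi_{i\beta}$ be the fraction of item $i$ that falls in this part, and give $\beta$ the deadline $\min\{d_i:\xi_{i\beta}>0\}$. We process the explicit items and the boxes from time $x_e$, in non-decreasing order of deadline.

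\emph{Number of jobs.} Every $i\in N_e$ with $u_i=u$ has $s(C_i)<G^2u$. Applying Lemma~\ref{lem:slack} at the largest completion time of such an item, we get
\[ \sum_{i\in N_e:\,u_i=u}\min\{w_i,u\}\le L^2(G^2+1)\cdot u\ . \]
An item of $X_e$ with unit $u$ contributes $u$ to this sum, and an item of $B_e$ with unit $u$ contributes its weight. Hence the items of $X_e$ with unit $u$ and the boxes of unit $u$ together number at most $L^2(G^2+1)+1\le2L^2G^2$. There are at most $K$ units, so both $|X_e|$ and the number of jobs are at most $h$. By Observation~\ref{obs:units} and the definition of $X_e'$, we have constructed a frame.

\emph{All deadlines are met.} It suffices to show that, for each deadline $d$, the jobs with deadline at most $d$ have total length at most $d-x_e$. If none of them is a box, this holds because they are processed within $(x_e,d]$ in the optimal schedule. Otherwise $d\ge x_e^+$, and hence $\lambda_e\le s(d)/G$.

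The boxes of unit $u$ with deadline at most $d$ come from an initial sequence of parts. All of these parts except the last are completely filled by items with $d_i\le d$. Their boxes thus have total length at most $Ku$ plus the weight of the items of $B_e'$ with unit $u$ and $C_i\le d$. Consequently, the length we have to bound is at most the sum of three terms.
\begin{itemize}
\item The sum of $Ku$ over all units $u$ that have a box with deadline at most $d$. These units are distinct powers of $G$, each at most $s(d)/G$ by Observation~\ref{obs:units}. This term is therefore at most $2Ks(d)/G$.
\item The weight of the items of $B_e'$ with $e(i)<e$. Such items exist only for $e\ge1$, and they have $C_i\le x_e$ and $w_i<\lambda_e$. By Lemma~\ref{lem:slack}, this term is at most $2L^2\lambda_e$.
\item The weight of the items of the disjoint sets $X_e'$ and $B_e'$ with $e(i)=e$ and $C_i\le d$. These are surviving items processed within $(x_e,d]$, so this term is at most $(d-x_e)-(s(d)-\lambda_e)$.
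\end{itemize}
Since $G=2L^2+2K+1$, the three terms add up to at most
\[ d-x_e-s(d)+(2L^2+1)\lambda_e+\frac{2K}{G}\cdot s(d)\ \le\ d-x_e\ . \]
All deadlines are at most $x_{e+1}$, so the frame ends by that time.

\emph{Value.} Each explicit item $i$ completes by $C_i$. The vector $\xi$ is feasible for~\eqref{eq:LP}, and it assigns each $i\in B_e'$ in full to boxes that complete by $d_i$. The value of the frame is therefore at least $v_e$.
\end{proof}

\subsection{Choosing the shift and the coloring}\label{subsec:value}

For every shift $r$ and coloring $\chi$, we now have a blueprint of height at most $H$ and value $\sum_ev_e$. It remains to show that this value is large for some $r$ and some $\chi\in\cF$.

\paragraph{Good pairs.} For each epoch $e$, let $A_e$ be the union of $X_e$ and of the sets $J_I$ over all internal nodes $I$ that contain $e$. This set depends on $r$ but not on $\chi$. By Lemma~\ref{lem:frame} and~\eqref{eq:J}, we have $|A_e|\le h+2L^2H$.

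Let $\Omega$ be the set of pairs $(i,\tau)$ in which $i$ is a surviving item and $\tau\ge C_i$ is a checkpoint. By Lemma~\ref{lem:delete},
\begin{equation}\label{eq:omega}
\sum_{(i,\tau)\in\Omega}\varphi_{i\tau}=\sum_{i\notin D}f_i(C_i)\ge(1-\delta)\cdot\Psi^*\ .
\end{equation}
Consider $(i,\tau)\in\Omega$, and let $e$ be the epoch containing $\tau$. We call this pair \emph{good} if $\tau\ge x_e^+$ and no item of $A_{e(i)}\cup A_e$, other than $i$ itself, has color $\chi(i)$.

\begin{lemma}\label{lem:good}
The value $\sum_ev_e$ is at least the sum of $\varphi_{i\tau}$ over all good pairs.
\end{lemma}
\begin{proof}
Expand each term of~\eqref{eq:ve} into its installments. As these are non-negative, it suffices to show that the installment of each good pair $(i,\tau)$ appears at least once. Let $e$ be the epoch containing $\tau$, so that $i\in N_e$, and let $\gamma=\chi(i)$.

\emph{Case 1: $i\in B_e\setminus A_e$.} In this case $\gamma\notin\chi(A_e)$, so $i\in B_e'$. Moreover, $\gamma\notin\Delta_I$ for every internal node $I$ containing $e$. Along the path from the root to leaf $e$, the horizon of $\gamma$ is therefore never set to zero, and it is only truncated to end times of nodes that contain $e$. Thus $d_i^e\le\tau\le x_{e+1}\le\zeta^e_\gamma$, and $\varphi_{i\tau}$ appears in $v_e$.

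\emph{Case 2: $i\notin B_e\setminus A_e$.} Let $I^*=[a,b]$ be the lowest node that contains $e(i)$ and has $b\ge c(i)$. It exists, because the root has both properties. We first check that
\begin{equation}\label{eq:case2}
i\in X_{e(i)}\qquad\text{and}\qquad b\ge e\ .
\end{equation}
If $i\notin B_e$, both assertions follow from Observation~\ref{obs:units}. Otherwise $i\in B_e\cap A_e$. As $B_e$ and $X_e$ are disjoint, we have $i\in J_I$ for some node $I$ containing $e$. Then $i$ is a giant, so $i\in X_{e(i)}$. In addition, the last epoch of the child of $I$ containing $e(i)$ is smaller than $c(i)$. Hence $I^*\supseteq I$, which gives $b\ge e$.

Since the pair is good, \eqref{eq:case2} implies that $i\in X_{e(i)}'$. We claim that the horizon of $\gamma$ remains at least $x_{b+1}$ along the path from the root to leaf $e(i)$. At the root it equals $Y$. Consider a step from a node $I$ to its child $I'=[a',b']$ on this path.
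\begin{itemize}
\item If $I'$ is the last child, then $i\notin J_I$. No other item of $J_I\subseteq A_{e(i)}$ has color $\gamma$, so $\gamma\notin\Delta_I$ and the horizon is unchanged.
\item If $I'$ is not the last child and $b'<c(i)$, then $i\in J_I$. Hence $\gamma\in\Delta_I$ and the horizon is unchanged.
\item If $I'$ is not the last child and $b'\ge c(i)$, then $I'\supseteq I^*$. The horizon is either unchanged or truncated to $x_{b'+1}\ge x_{b+1}$.
\end{itemize}
Thus $C_i\le\tau\le x_{e+1}\le x_{b+1}\le\zeta^{e(i)}_\gamma$, and $\varphi_{i\tau}$ appears in $v_{e(i)}$.
\end{proof}

\paragraph{Concluding the proof of Lemma~\ref{lem:structure}.} Draw $r\in\{0,\ldots,K-1\}$ and $\chi\in\cF$ independently and uniformly. Fix $(i,\tau)\in\Omega$, and let $e$ be the epoch containing $\tau$, which depends on $r$.

If $\tau<x_e^+$, then $e\ge1$ and $\lambda_e\le s(\tau)<G\lambda_e$, meaning that $\lfloor\log_Gs(\tau)\rfloor\equiv r\pmod K$. Since $s(\tau)$ does not depend on $r$, this event has probability at most $\delta$. Next, conditional on $r$, the probability that another item of $A_{e(i)}\cup A_e$ has color $\chi(i)$ is at most $2(h+2L^2H)/P=\delta$. Each pair of $\Omega$ is therefore good with probability at least $1-2\delta$. By Lemma~\ref{lem:good} and~\eqref{eq:omega},
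\[ \mathbb{E}\Big[\sum_ev_e\Big]\ \ge\ (1-2\delta)(1-\delta)\cdot\Psi^*\ \ge\ (1-3\delta)\cdot\Psi^*\ . \]
Some choice of $r$ and $\chi$ attains this bound. This proves Lemma~\ref{lem:structure}, and with it Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem[Aldous and Diaconis(1999)]{AD99}
D.~Aldous and P.~Diaconis. Longest increasing subsequences: from patience sorting to the Baik--Deift--Johansson theorem. \emph{Bulletin of the American Mathematical Society}, 36(4):413--432, 1999.

\bibitem[Alon et~al.(1995)]{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem[Aouad and Segev(2022)]{AS22}
A.~Aouad and D.~Segev. An approximate dynamic programming approach to the incremental knapsack problem. \emph{Operations Research}, 2022. doi:10.1287/opre.2022.2268; arXiv:2010.07633.

\bibitem[Baker(1994)]{Baker94}
B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{Journal of the ACM}, 41(1):153--180, 1994.

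\bibitem[Bienstock et~al.(2013)]{BSY13}
D.~Bienstock, J.~Sethuraman, and C.~Ye. Approximation algorithms for the incremental knapsack problem via disjunctive programming. arXiv:1311.4563, 2013.

\bibitem[Carter and Wegman(1979)]{CW79}
J.~L. Carter and M.~N. Wegman. Universal classes of hash functions. \emph{Journal of Computer and System Sciences}, 18(2):143--154, 1979.

\bibitem[Chekuri and Khanna(2005)]{CK05}
C.~Chekuri and S.~Khanna. A polynomial time approximation scheme for the multiple knapsack problem. \emph{SIAM Journal on Computing}, 35(3):713--728, 2005.

\bibitem[da~Silva et~al.(2026)]{SPS26}
M.~R.~C. da~Silva, L.~L.~C. Pedrosa, and R.~C.~S. Schouery. The location-dependent knapsack problem. arXiv:2611.35220, 2026.

\bibitem[Della~Croce et~al.(2019)]{DPS19}
F.~Della~Croce, U.~Pferschy, and R.~Scatamacchia. On approximating the incremental knapsack problem. \emph{Discrete Applied Mathematics}, 264:26--42, 2019.

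\bibitem[D'Onofrio et~al.(2023)]{DFZ23}
F.~D'Onofrio, Y.~Faenza, and L.~Zhang. The incremental knapsack problem with monotone submodular all-or-nothing profits. arXiv:2304.12967, 2023.

\bibitem[Doron-Arad et~al.(2024)]{DGK24}
I.~Doron-Arad, F.~Grandoni, and A.~Kulik. Unsplittable flow on a short path. In \emph{Proceedings of IPEC}, 2024. arXiv:2407.10138.

\bibitem[Faenza and Malinovic(2018)]{FM18}
Y.~Faenza and I.~Malinovic. A PTAS for the time-invariant incremental knapsack problem. In \emph{Proceedings of ISCO}, LNCS 10856, pages 157--169, 2018.

\bibitem[Faenza et~al.(2023)]{FSZ23}
Y.~Faenza, D.~Segev, and L.~Zhang. Approximation algorithms for the generalized incremental knapsack problem. \emph{Mathematical Programming}, 198:27--83, 2023. arXiv:2009.07248.

\bibitem[Grandoni et~al.(2017)]{GMWZ17}
F.~Grandoni, T.~M\"omke, A.~Wiese, and H.~Zhou. To augment or not to augment: Solving unsplittable flow on a path by creating slack. In \emph{Proceedings of SODA}, pages 2411--2422, 2017.

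\bibitem[Grandoni et~al.(2018)]{GMWZ18}
F.~Grandoni, T.~M\"omke, A.~Wiese, and H.~Zhou. A $(5/3+\eps)$-approximation for unsplittable flow on a path: placing small tasks into boxes. In \emph{Proceedings of STOC}, 2018.

\bibitem[Grandoni et~al.(2022)]{GMW22}
F.~Grandoni, T.~M\"omke, and A.~Wiese. A PTAS for unsplittable flow on a path. In \emph{Proceedings of STOC}, 2022.

\bibitem[Hochbaum and Maass(1985)]{HM85}
D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM}, 32(1):130--136, 1985.

\bibitem[Shmoys and Tardos(1993)]{ST93}
D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62:461--474, 1993.

\bibitem[Spieksma(1999)]{Spieksma99}
F.~C.~R. Spieksma. On the approximability of an interval scheduling problem. \emph{Journal of Scheduling}, 2(5):215--227, 1999.

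\bibitem[Wiese(2017)]{Wiese17}
A.~Wiese. A $(1+\eps)$-approximation for unsplittable flow on a path in fixed-parameter running time. In \emph{Proceedings of ICALP}, 2017.

\end{thebibliography}

\appendix

\section{Additional Proofs from Section~\ref{sec:intro}}\label{app:intro}

\subsection{Proof of Observation~\ref{obs:lower}}

By the strong NP-hardness result of \citet{BSY13}, there is a constant $c$ such that the problem is NP-hard on instances with integer profits and $\opt\le|\cI|^c$. On these instances, a $(1-\eps)$-approximate solution with $\eps=1/(|\cI|^c+1)$ is optimal. An FPTAS would thus solve an NP-hard problem in polynomial time. A scheme with running time $2^{(1/\eps)^{o(1)}}\cdot|\cI|^{O(1)}$ would solve it in time $2^{|\cI|^{o(1)}}$. Composed with a polynomial-time reduction, it would solve 3-SAT on $N$ variables in time $2^{N^{o(1)}}$, contradicting the Exponential Time Hypothesis.

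\subsection{Proof of Corollary~\ref{cor:sequencing}}

Let $w_i$ be the processing time of job $i$, and let $V$ be the optimal profit. Then $g_{\max}=\max_ig_i(w_i)\le V$, and we may assume that $g_{\max}>0$. Put $\nu=\eps g_{\max}/(2n)$. For each job $i$ and each positive integer $k$ with $k\nu\le g_i(w_i)$, use binary search to find the largest integer $W_{ik}\in[w_i,w([n])]$ with $g_i(W_{ik})\ge k\nu$. This gives at most $2n^2/\eps$ numbers. We sort them and use them as the capacities of a generalized incremental knapsack instance, with weights $w_i$ and profits $p_{it}=g_i(W_t)$.

Consider an optimal order, with completion times $C_i$. Insert each job with $k=\lfloor g_i(C_i)/\nu\rfloor\ge1$ in a period of capacity $W_{ik}\ge C_i$. The jobs inserted by period $t$ all complete by time $W_t$, so this chain is feasible. Its profit is at least $V-n\nu\ge(1-\frac\eps2)V$. Conversely, given a feasible chain, order the jobs by insertion period and place the remaining jobs last. A job inserted in period $t$ completes by $W_t$, so it earns at least $p_{it}$. Applying Theorem~\ref{thm:intro} with accuracy $\frac\eps2$ therefore yields an order of profit at least $(1-\eps)V$.

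\section{Additional Proofs from Section~\ref{sec:scheme}}\label{app:scheme}

\subsection{Proof of Lemma~\ref{lem:reformulation}}

Given a schedule $\sigma$, insert each item $i\in\sigma$ with $f_i(C_\sigma(i))>0$ in a period $t$ that maximizes $p_{it}$ subject to $W_t\ge C_\sigma(i)$. This item earns at least $\mu f_i(C_\sigma(i))$. The items inserted by period $t$ occupy disjoint subintervals of $(0,W_t]$, so the resulting chain is feasible.

For the second assertion, take an optimal chain and process its items in order of insertion period, from time $0$ and without idle time. An item $i$ inserted in period $t$ completes at some time $C\in[w_i,W_t]$, so $\mu f_i(C)\ge p_{it}-\mu$. Summing over the items gives $\mu\Psi^*\ge\opt-n\mu=\opt-\delta p_{\max}\ge(1-\delta)\cdot\opt$.

\end{document}
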